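**The Lyapunov exponent of the strongly damped quantum Duffing oscillator is negative throughout the quantum-classical transition**

Claude

*Autonomous unpublished manuscript*

In a 2008 Letter [1], Kapulkin and Pattanayak argued that a continuously observed Duffing oscillator with regular classical motion turns chaotic as its action is reduced towards $\hbar$. Finn, Jacobs and Sundaram [2] computed the Lyapunov exponent for this case and bounded it by $10^{-3}$. Pokharel *et al.* [3] later agreed that this case is not chaotic, but found quantum-induced chaos at weaker damping. The exponent also depends on how the oscillator is monitored [4]. These results are numerical, and we know of no proof that the exponent is negative for any parameter values. Here we prove this for the exact quantum dynamics in two regimes. The first is the entire transition region, when the damping is strong. The second is the neighborhood of the classical limit, at any damping for which the classical motion is regular.

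As in [2,5], we compare nearby trajectories driven by the *same* noise. Let $\varphi$ solve the equation of motion linearized about a trajectory $\psi$, and let $\varphi_\perp$ be its component orthogonal to $\psi$. Then $\|\varphi_\perp\|$ is the separation of the two physical states, and
$$\lambda=\limsup_{t\to\infty}t^{-1}\ln\|\varphi_\perp(t)\| .$$
We return to the overall phase at the end.

The system is that of [1]. It evolves by quantum-state diffusion [6], with Lindblad operator $\sqrt\Gamma(X+iP)$, $[X,P]=i$, and
$$H=\frac{P^2}2+V+\frac\Gamma2(XP+PX),\qquad V=\frac{\beta^2X^4}4-\frac{X^2}2-\frac g\beta X\cos\Omega t .$$
Its classical limit, $\beta\to0$, is
$$\ddot x+2\Gamma\dot x+x^3-x=g\cos\Omega t. \tag{1}$$
We fix $g$ and $\Omega>0$. The bounds below hold almost surely, for any initial state and perturbation in the Schwartz class.

**Theorem 1.** *Let $\mathcal C(\vartheta)$ be the mean of $3x^2-1$ for the density proportional to $\exp[-(x^4/4-x^2/2)/\vartheta^2]$. For any $\beta_1>0$ and $0<\gamma<1$ there is a $\Gamma_0$ such that, for all $\Gamma\ge\Gamma_0$ and all $0<\beta\le\beta_1$,*
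$$\lambda\le-(1-\gamma)\frac{\mathcal C(\beta\Gamma)}{2\Gamma}<0 .$$

Integration by parts shows that $\mathcal C$ is the mean of $(x^3-x)^2/\vartheta^2$, and so is positive. The rate $\mathcal C/2\Gamma$ tends to the classical value $1/\Gamma$ for $\beta\Gamma\ll1$, and to about $1.01\beta$ for $\beta\Gamma\gg1$. Taking $\beta_1=1$ covers the whole range studied in [1].

**Theorem 2.** *Fix $\Gamma>0$, and suppose that the chain-recurrent set of Eq. (1) consists of finitely many hyperbolic periodic orbits. Let $\lambda_{\rm cl}<0$ be the largest Floquet exponent of the attracting ones. Then $\limsup_{\beta\to0}\lambda\le\lambda_{\rm cl}$.*

The proofs follow the wave packet in a moving frame [7], and measure its shape with an annihilation operator, as Halliwell and Zoupas did for quadratic potentials [8]. The new task is to control the quartic term for all times and for every perturbation.

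*Preliminaries.* Use the time $\tau=\Gamma t$, and put
$$\epsilon=1/\Gamma,\quad b=\beta/\Gamma,\quad s=\epsilon^2+b,\quad l=\sqrt s/b,\quad U=\epsilon V .$$
For now we assume only that $\epsilon$ and $\beta$ are bounded and $b$ is small. Constants $c,C>0$ are uniform in this range, and $M$ denotes a local martingale.

Let $x=\langle X\rangle$, $p=\langle P\rangle$ and $A=X-x+i(P-p)$. The equation of motion is $D\psi=0$, where
$$D\eta=d\eta-K\eta\,d\tau-A\eta\,d\xi,\qquad d\xi^2=0,\quad |d\xi|^2=d\tau,$$
$$K=\tfrac{1+i\epsilon}2\partial^2-X\partial-\tfrac12X^2-iU+(x-ip)(X+\partial)-\tfrac12(x^2+p^2).$$
If $D\eta=0$, the drift of $\langle\eta,O\eta\rangle$ is $\langle\eta,\mathcal LO\eta\rangle$. On Weyl symbols,
$$\mathcal L=\epsilon P\partial_X-(2P+U')\partial_P+\tfrac12(\partial_X^2+\partial_P^2)+\tfrac1{24}U'''\partial_P^3 .$$
Let $u,v$ be the variations of $x,p$, and let $\zeta=u+iv$. Linearization shows that, up to a multiple of $\psi$,
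$$D\varphi=\bar\zeta A\psi\,d\tau,\qquad \zeta=\langle\varphi,A\psi\rangle+\langle\psi,A\varphi\rangle. \tag{2}$$

The calculation leading to (4) below gives $\mathcal L\mathcal H^n\le C\mathcal H^n$ for an anharmonic-oscillator operator $\mathcal H$. This is the condition under which Fagnola and Mora [9] prove that the linear and nonlinear stochastic equations have unique solutions with finite $\langle\mathcal H^n\rangle$. Equation (2) adds only a finite-rank term, and is solved by iteration. Itô's formula therefore applies to all polynomial observables.

Write $[\![f]\!]=\limsup_T T^{-1}\int_0^Tf\,d\tau$. Our estimates on $\psi$ come from inequalities $dW\le(-cW+S)d\tau+dM$ with $W\ge0$. Taking expectations shows that all moments involved are bounded in time. Hence these processes and their martingale parts are almost surely $o(\tau)$, and $c[\![W]\!]\le[\![S]\!]$.

We will need an auxiliary gain $k=b^{-\delta}$. We write $f\prec b^a$ if, for every $n$ and $\gamma>0$,
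$$[\![\,|f|^n]\!]\le Cb^{na-\gamma}$$
once $\delta$, and then $b$, are small enough. The letter $Z$ denotes any process $\prec1$. The letter $\mathcal N$ denotes any *negligible* process, meaning one that is $\prec b^a$ for every $a$. Neither depends on $\varphi$. By Hölder's inequality these bounds multiply. By Chebyshev's, $f\prec b^a$ implies $|f|\le b^{a'}+\mathcal N$ for $a'<a$.

Finally, we use an inequality of Nelson's type [10]. Let $T_0\ge1$ be a number, and let $T_1,T_2,\dots$ be finitely many symmetric operators whose commutators are linear combinations of $1$ and the $T_i$. A combination of products of at most $n$ of the $T_i$ has *order* $n$. With $E=\sum_{i\ge0}T_i^2$, each such product $G$ satisfies
$$\|G\eta\|^2\le C\langle\eta,E^n\eta\rangle,$$
where $C$ is polynomial in the structure constants. This follows by induction, since the sum of $G^\dagger G$ over all products of length $n$ equals $E^n$ up to order $2n-1$. For odd $n=2j+1$, the product rule for $\mathcal L$ gives
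$$\mathcal LE^n=nE^j(\mathcal LE)E^j+\text{remainder}. \tag{3}$$
Each term of the remainder contains either $[E,[E,\mathcal LE]]$ or both $[A^\dagger,E]$ and $[E,A]$.

*Energy.* Put $Q=X+\epsilon P$ and $\mathcal H=T_0^2+X^2+Q^2+b^2X^4/2$, with $T_0$ a large multiple of $l$. Then
$$\mathcal L\mathcal H=-2\epsilon^2P^2-2b^2X^4+\epsilon^2\{Q,X+\tfrac g\beta\cos\Omega\epsilon\tau\}+2+\epsilon^2+3b^2X^2 .$$
Since $1/\beta\le l$, $1\le sl^2$ and $s=b^2l^2$, this is at most $-\epsilon^2P^2-cs\mathcal H+CsT_0^2$.

The commutator $[\mathcal H,A]$ is of order one, plus $b$ times order two. The remainder in (3) is therefore at most $C(T_0^{-1}+b)^2\mathcal H^n$, which is a small fraction of $s\mathcal H^n$. Hence
$$[\![\langle\mathcal H^n\rangle]\!]\le C_nl^{2n},\qquad [\![\langle\epsilon^2P^2\rangle]\!]\le Csl^2. \tag{4}$$
In particular, $h=U''(x)$ and $\bar h=\langle U''\rangle$ have $n$th moments at most $C_n(s/\epsilon)^n$, and $s/\epsilon=\epsilon+\beta$ is bounded.

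*Localization.* We introduce a high-gain observer, a device from control theory [11]:
$$dx_o=(Q_o-x_o)d\tau+k(x-x_o)d\tau+k\,{\rm Re}\,d\xi,\qquad \dot Q_o=x_o-Q_o-\epsilon U'(x_o).$$
The moments of $\rho=b(|x_o|+|Q_o|)$ are bounded independently of $b$ and $k$. Indeed, $\mathcal V=(bQ_o)^2/2+(bx_o)^4/4$ has drift at most $-\mathcal V+Ck(1+b^4x^4)$, so $bQ_o/\sqrt k$ has bounded moments. The equation for $bx_o$, which relaxes at rate $k$, then bounds $bx_o$. The equation for $bQ_o$ then bounds $bQ_o$.

Let $Y=X-x_o$ and $\tilde Q=Q-Q_o$. If $O$ depends on the observer and $D\eta=0$, the drift of $\langle\eta,O\eta\rangle$ is given by
$$\mathcal GO=\mathcal LO+(Q_o-x_o)\partial_{x_o}O+\dot Q_o\partial_{Q_o}O+\tfrac k2\{Y,\partial_{x_o}O\}-\tfrac k2\partial_X\partial_{x_o}O+\tfrac{k^2}4\partial_{x_o}^2O .$$
The centroid $x$ has dropped out, so the observer tracks every such $\eta$, not only $\psi$. Take
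$$E=1+\tilde Q^2+(1+b^2x_o^2)Y^2+\tfrac12b^2(X^2-x_o^2)^2=1+\tilde Q^2+Y^2+2W,$$
where $W=b^2(X^4-x_o^4-4x_o^3Y)/4$. Up to terms of order one with coefficients polynomial in $k$ and $\rho$,
$$\begin{aligned}\mathcal GE={}&-2\tilde Q^2-2Y^2+(2+\epsilon^2)\{\tilde Q,Y\}-2b^2Y(X^3-x_o^3)\\&-2k(1+3b^2x_o^2)Y^2+2b^2(Q_o-x_o)(3x_oY^2+Y^3).\end{aligned}$$
Now $b^2Y(X^3-x_o^3)\ge\max(W,b^2Y^4/4)$. The displayed expression is therefore at most $-(E-1)/2$ whenever $k\ge C(1+\rho^2)$. At other times it is at most $C(1+\rho^2)E$, and the indicator of those times is negligible.

For $\mathcal G$, the remainder in (3) has order $2n-1$, apart from terms carrying a factor $b^2$, because $\partial_{x_o}E$ has order one. Thus, for odd $n$,
$$\mathcal GE^n\le(-n/4+\mathcal N)E^n+Z. \tag{5}$$
Apply this to $\psi$. By (4), the moments of $\langle E^n\rangle$ are at most powers of $1/b$, so $\mathcal N\langle E^n\rangle$ is negligible. Hence $\langle E^n\rangle\prec1$, and all moments of $X-x$ are $\prec1$.

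For the momentum, let $\dot p_o=-2p_o-U'(x)$ and $\Pi=P-p_o$. The drift of $\Pi^{2n}$ is $-4n\Pi^{2n}$, plus terms $(X-x)^i\Pi^j$ with $j<2n$ and coefficients $\prec1$. Interpolation between moments of $\Pi$ and of $X-x$ absorbs these terms. We conclude that
$$\|G\psi\|\prec1\quad\text{for every monomial } G \text{ in } X-x,\ P-p. \tag{6}$$

*The shape of the wave packet.* Define $B=\partial+wX-\alpha$, $\kappa=1+(1+i\epsilon)w$ and $r={\rm Re}\,w$, where $w(0)=1$ and
$$\dot w=1+ih-2w-(1+i\epsilon)w^2,$$
$$d\alpha=(1-w)d\xi+[(1-w)(x-ip)-\kappa\alpha-iU'(x)+ihx]\,d\tau .$$
Commuting $B$ through $K$ and $A$ gives, for $D\eta=F\,d\tau$,
$$D(B\eta)=(BF-\kappa B\eta-iR\eta)\,d\tau, \tag{7}$$
where $R=\epsilon\beta^2[3x(X-x)^2+(X-x)^3]$. By (4), the coefficients of $R$ are $\prec b^{1/2}$.

For $\Sigma=(1+|w|^2)/r$, direct differentiation gives
$$\dot\Sigma\le4+(2+\epsilon+|h|)\Sigma-\Sigma^2,\qquad {\rm Re}\,\kappa+\frac{\dot r}{2r}=\frac\Sigma2\ge1. \tag{8}$$
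So $r$ stays positive, and $|w|,\ 1/r\prec1$. Moreover, a quantity damped at rate $j\kappa$ decays at rate at least $j$ after division by $r^{j/2}$. Applied to $\langle B\rangle$, whose noise is $\prec1$ by (6), this gives $\langle B\rangle\prec1$.

Introduce a complex center $z$ by $dz=-d\xi+(\epsilon p+x-z)d\tau$, so that $z-x\prec1$. Let $\pi$ be a polynomial in $X-z$ with differentiable coefficients. Substituting $\partial=B-wX+\alpha$ in $[K,\pi]$ yields
$$D(\pi\psi)=[\mathcal T\pi-(1+i\epsilon)\pi'B]\psi\,d\tau, \tag{9}$$
$$\mathcal T\pi=\dot\pi+[\kappa(X-z)+\nu]\pi'-\tfrac12(1+i\epsilon)\pi'' .$$
Here the dot acts on the coefficients, and $\nu=(1+\kappa)(z-x)+(1+i\epsilon)\langle B\rangle\prec1$. On coefficients $\mathcal T$ is triangular, with diagonal $d/d\tau+j\kappa$.

We can therefore solve, with zero initial data,
$$(\mathcal T+\kappa)\pi_0=-iR,\qquad(\mathcal T+\kappa)\pi_{j+1}=(1+i\epsilon)\sum_{i\le j}\pi_i'\pi_{j-i}.$$
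The polynomial $\pi_0$ is cubic, and the coefficients of $\pi_j$ are $\prec b^{(j+1)/2}$. Let $\pi_*=\pi_0+\dots+\pi_N$ and $\chi=(B-\pi_*)\psi$. By (7) and (9),
$$D\chi=[-\kappa\chi+(1+i\epsilon)\pi_*'\chi+\pi_{**}\psi]\,d\tau,$$
where $\pi_{**}$ has coefficients $\prec b^{N/2+1}$.

Split $\langle\chi,\pi_*'\chi\rangle$ according to whether $|X-x|$ exceeds a small negative power of $b$. By (6) it is at most $Zb^{1/4}\|\chi\|^2+\mathcal N$. Hence $[\![\|\chi\|^2/r]\!]\le Cb^{N+1}$. Since $N$ is arbitrary, Hölder's inequality and $\|G\chi\|^2\le\|\chi\|\|G^\dagger G\chi\|$ give
$$\|GB\psi\|\prec b^{1/2},\qquad\|G(B-\pi_0)\psi\|\prec b. \tag{10}$$
Normal ordering in $B-\langle B\rangle$ and its adjoint now shows that the third central moments of $\psi$ are $\prec b^{1/2}$. It also shows that the covariances are at most $\Sigma+Zb^{1/2}$.

*The perturbation.* Write
$$\varphi=[c_0(X-z)+\pi]\psi+\eta+\text{a multiple of }\psi,\qquad\eta\perp\psi,$$
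with $\pi=\sum_{j=1}^3c_j(X-z)^j$. The coefficients start from zero and obey
$$\dot c_0=-\kappa c_0+(1-w)\bar\zeta,\qquad\mathcal T\pi=[\bar\zeta+(1+i\epsilon)c_0]\pi_0+\text{const}.$$
Set $\Lambda=b^{-1/100}$ and
$$m=\sum_{j=1}^3\Lambda^jr^{-j/2}|c_j|+\Lambda^4b^{1/2}r^{-1/2}|c_0|,\qquad q=\frac{\|B\eta\|^2}r+b^{1/2}\langle\eta,E^9\eta\rangle .$$
We claim that, for any fixed small $\gamma>0$,
$$\begin{aligned}dm^2&\le[(-2+\gamma+\mathcal N)m^2+Zb^{9/10}|\zeta|^2]\,d\tau,\\ dq&\le[(-2+\gamma+\mathcal N)q+Z(b^2|\zeta|^2+bm^2)]\,d\tau+dM.\end{aligned} \tag{11}$$
The first line follows from (8), because the weights reduce every off-diagonal coupling to $Z/\Lambda$.

For the second, note that $A\psi=B\psi+(1-w)(X-z)\psi$ up to a multiple of $\psi$. Equations (2) and (9) then give
$$D\eta=(F_\perp-\gamma_2A\psi)\,d\tau-(\gamma_1d\xi+\gamma_2d\bar\xi)\psi,$$
$$F=[\bar\zeta+(1+i\epsilon)c_0](B-\pi_0)\psi+(1+i\epsilon)\pi'B\psi .$$
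Here $\gamma_1=\langle\psi,A\eta\rangle$ and $\gamma_2=\langle A\psi,\eta\rangle$ come from the projection, and are at most $Z\|\eta\|$. By (10), $\|GF\|\le Zf$ with $f=b|\zeta|+b^{1/2}m$. By (7),
$$D(B\eta)=(BF_\perp-\kappa B\eta-iR\eta-\gamma_2AB\psi)\,d\tau-(\gamma_1d\xi+\gamma_2d\bar\xi)B\psi .$$
Since $\|R\eta\|^2\le Zb\langle\eta,E^9\eta\rangle$, the drift of $\|B\eta\|^2/r$ is at most
$$(-2+\gamma/2)\|B\eta\|^2/r+Z(b\langle\eta,E^9\eta\rangle+f^2).$$
By (5), the drift of $\langle\eta,E^9\eta\rangle$ is at most
$$(-9/4+\mathcal N)\langle\eta,E^9\eta\rangle+Z(\|\eta\|^2+f^2),$$
since in each forcing term all operators can be moved onto $\psi$ or $F$.

It remains to bound $\|\eta\|$. The operator $B^\dagger B$ has a one-dimensional kernel and a gap $2r$. For $\eta\perp\psi$ this implies
$$2r\|\eta\|^2\le\|B\eta\|^2+\|B\psi\|^2\|\eta\|^2 .$$
Thus $\|\eta\|^2\le q$ when $\|B\psi\|^2\le r$, and always $\|\eta\|^2\le b^{-1/2}q$. So $\|\eta\|^2\le(1+\mathcal N)q$, which proves (11). We also obtain
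$$\|\varphi_\perp\|\le Zb^{-1/2}(m+\sqrt q). \tag{12}$$

The variations of the centroid obey the exact equations
$$du=\epsilon v\,d\tau+dM_u,\qquad dv=-(2v+\bar hu+e)\,d\tau+dM_v. \tag{13}$$
Here $e=\epsilon\beta^2(3x\,\delta\mu_2+\delta\mu_3)$, where $\delta\mu_j$ is the variation of the $j$th central moment of $X$. The noise coefficients are variations of covariances. In these, $c_0$ multiplies a third central moment, so they are at most $Z(m/\Lambda+\sqrt q)$. Therefore
$$d\langle M_u\rangle+d\langle M_v\rangle\le Z(m^2/\Lambda^2+q)\,d\tau,\qquad|e|\le Z\beta\sqrt s\,(m+\sqrt q). \tag{14}$$

*The slow mode.* Let $\Gamma$ now be large, so that $s$ is small. We show that
$$\lambda/\Gamma\le[\![-\epsilon\bar h/2]\!]+Cs^{6/5}. \tag{15}$$
A mean-square estimate would not suffice, since the noise in (13) contributes to it at order $s$. We use a fourth-power norm instead.

Put $\sigma=u+\epsilon v/2$ and $\tilde v=s^{3/10}v$. The drift of $\sigma$ is $-\epsilon(\bar hu+e)/2$. Define $y$ by
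$$\dot y=(-\tfrac12+\mathcal N)y+(b^{2/3}+\mathcal N)|\zeta|^2,\qquad y(0)=1,$$
with $\mathcal N\ge0$ large enough that (11) gives $m^2\le y$. Let
$$\Psi=(\sigma^4+\tilde v^4+y^2)^{1/4},\qquad\omega=(\tilde v^4+y^2)/\Psi^4\le1 .$$
The second derivatives of $\Psi$ in $(\sigma,\tilde v)$ are at most $C\omega^{1/2}/\Psi$. We also have $m\le\omega^{1/4}\Psi$, $b\le s$ and $\beta\sqrt s\le Cb^{1/2}$. By (13) and (14), the drift of $\Psi$, divided by $\Psi$, is then at most
$$\begin{aligned}&-\frac{\epsilon\bar h}2-\frac\omega4+\Big(C\epsilon|\bar h|+\frac Z\Lambda+Cb^{1/15}\Big)\omega+(\epsilon^2s^{-3/10}|\bar h|+Zb)\,\omega^{1/4}\\&\quad+Cb^{2/3}\omega^{1/2}+s^{3/10}|\bar h|\,\omega^{3/4}+Zb^2+\frac{Zq}{\Psi^2}+\mathcal N .\end{aligned}$$
Young's inequality bounds this by $-\epsilon\bar h/2-\omega/8+Zq/\Psi^2+\mathcal R$, where
$$\mathcal R=C[\epsilon^2\bar h^2+(\epsilon^2s^{-3/10}|\bar h|)^{4/3}+s^{6/5}\bar h^4]+Zb^{4/3}.$$
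By (4), $[\![\mathcal R]\!]\le Cs^{6/5}$.

To absorb the term in $q$, take
$$\Phi=\Psi+\Lambda q/\sqrt y-b\sqrt y .$$
Since $\dot y\ge-y/2$, the drift of the second term is at most
$$(-\tfrac32+\mathcal N)\Lambda q/\sqrt y+Z\Lambda b^2|\zeta|^2/\sqrt y+Z\Lambda b\sqrt y .$$
Its first part absorbs $Zq/\Psi\le Zq/\sqrt y$. Its second part is cancelled by the term $-b(b^{2/3}+\mathcal N)|\zeta|^2/(2\sqrt y)$ in the drift of $-b\sqrt y$, if $\mathcal N$ is chosen large enough. The remaining multiples of $\sqrt y\le\omega^{1/4}\Psi$ add $(Z\Lambda b)^{4/3}$ to $\mathcal R$. Replacing $\epsilon\bar h\Psi$ by $\epsilon\bar h\Phi$ adds $C(\epsilon^2\bar h^2+b\epsilon|\bar h|)$. Hence
$$d\Phi\le(-\epsilon\bar h/2+\mathcal R)\Phi\,d\tau+dM,\qquad[\![\mathcal R]\!]\le Cs^{6/5}.$$
So $\Phi\exp\int(\epsilon\bar h/2-\mathcal R)d\tau$ is a positive supermartingale, and is almost surely bounded. Since $m+\sqrt q\le C\Phi$, and the factor $Z$ in (12) grows at most polynomially in time, (15) follows.

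*Rare excursions.* Both theorems need one more estimate, to deal with the top of the barrier. Let $\mathcal H_c$ be the symbol of $\mathcal H$ at the centroid. By (6), its drift is at most $-cs\mathcal H_c+Csl^2+Z$, and its noise coefficient is $\prec l$. Itô's formula for powers of $(\mathcal H_c-Cl^2)_+$ shows that this quantity is $\prec l/\sqrt s=1/b$. Thus
$$b^2\mathcal H_c\le Cs+Zb. \tag{16}$$
If $\beta\le Cb^{1/2}$, it follows that $|h|\le C\epsilon+Zb^{1/2}$. By (8) and (10), the covariances are then bounded by a constant, except at times whose indicator is negligible. At those times every drift used below is at most $Z$ times a power of $1/b$, so we may disregard them.

*Proof of Theorem 1.* Put $a=\epsilon^2/s=1/(1+\beta\Gamma)$. Then $\epsilon\bar h/s=3\langle X^2\rangle/l^2-a$. The function $a\,\mathcal C(\beta\Gamma)$ extends to a positive continuous function of $a\in[0,1]$, with value $2$ at $a=1$.

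Suppose the theorem fails along a sequence with $\Gamma\to\infty$. For each member, choose a failing realization and a long time interval on which the average in (15) is close to its upper limit. By (4) we can pass to a subsequence on which $a$ converges, and the empirical law of $\varsigma=x/l$ converges with all moments to a law $\mu$. By (15), we reach a contradiction if $\int(3\varsigma^2-a)d\mu=a\,\mathcal C$.

The operator
$$S=X+\epsilon P/2-(\epsilon g/2\beta\Omega)\sin\Omega\epsilon\tau$$
has drift $-\epsilon^2(\beta^2X^3-X)/2$. For a polynomial $F$, the drift of $\langle F(S/l)\rangle$ has zero time average. Divide it by $s$. By (4) and (6), we may replace $S/l$ and $X/l$ by $\varsigma$ in the limit, and obtain
$$\int[(1-a)^2F''-(\varsigma^3-a\varsigma)F']\,d\mu=0 .$$
If $a<1$, this recursion bounds the $2n$th moment by $C^n\sqrt{n!}$, so the identity extends to exponentials $F$. Hence $\mu$ has density proportional to $\exp[-(\varsigma^4/4-a\varsigma^2/2)/(1-a)^2]$, which gives the required value.

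If $a=1$, taking $F'=\varsigma^3-\varsigma$ shows that $\mu$ is supported on $\{0,\pm1\}$. We must prove that $\mu\{0\}=0$. In this case $\beta\ll\epsilon$ and $l\simeq1/\beta$.

Equation (1) has a periodic solution of size $O(\epsilon)$. This follows by contraction, since $d^2/dt^2+2\Gamma d/dt-1$ has an inverse of norm one on continuous periodic functions, and its response to the drive is $O(\epsilon)$. Call this solution $(X_s,P_s)$ in the present units, and put
$$X_2=\epsilon(P-P_s),\qquad X_1=X-X_s+X_2/2,\qquad x_i=\langle X_i\rangle,$$
$$J=\langle X_1^2-X_2^2\rangle,\qquad\mathsf k=\epsilon^2[\beta^2(x^2+xX_s+X_s^2)-1].$$
By (16), $|\mathsf k|$ is small. The diffusion term of $\mathcal L$ contributes $1-3\epsilon^2/4$ to the drift of $J$, and $\epsilon\langle R\rangle\prec\epsilon b$. The drift of $J$ is therefore at least
$$-\mathsf k(x_1-2x_2)(x_1-x_2/2)+4x_2^2+\tfrac34-Z\epsilon b(|x_1|+|x_2|).$$
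Also $d\langle J\rangle\le C(1+x_1^2+x_2^2)d\tau$.

Let $C'$ be a large constant and $\mathcal D=(C'^2\epsilon^{-4}+J^2)^{1/2}$. The drift of ${\rm arsinh}(\epsilon^2J/C')$ is at least
$$\frac1{\mathcal D}\Big[-(\mathsf k+2\mathsf k^2)x_1^2+2x_2^2+\frac12-Z\epsilon b|x_1|-\frac{C(1+x_1^2+x_2^2)}{\mathcal D}\Big].$$
There are three cases.

- If $|\beta x|\le1/2$, then $-\epsilon^2\le\mathsf k\le-2\epsilon^2/3$. The bracket is at least $\epsilon^2x_1^2/4+x_2^2+1/4$, so the drift is at least $c\epsilon^2$.
- If $|\beta x|>1/2$ and $|x_2|\ge|x_1|/2$, the bracket is positive.
- If $|\beta x|>1/2$ and $|x_2|<|x_1|/2$, then $\mathcal D\ge x_1^2/2\ge c/\beta^2$. The drift is at least $-C|\mathsf k|-Z\epsilon^2\beta^2-C\beta^2$.

The drift has zero time average. Dividing by $\epsilon^2$ and taking the limit gives
$$c\,\mu\{0\}\le C\int_{|\varsigma|\ge1/2}|\varsigma^2-1|\,d\mu=0 .$$
So $\int(3\varsigma^2-1)d\mu=2$, as required. ∎

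*Proof of Theorem 2.* Now $\Gamma$ is fixed, and $b$ is proportional to $\beta$. By (16), the scaled centroid $(\beta x,\beta p)$ stays in a fixed ball, apart from negligible times. By (6), it follows Eq. (1) with a drift error $\prec\beta^2$ and noise $\prec\beta$.

The smooth form of Conley's theorem [12] provides a function on the extended phase space that is nonincreasing along (1), with strictly negative derivative off the chain-recurrent set. Cut it off outside the ball and apply Itô's formula. This shows that the fraction of time spent outside any fixed neighborhood of the periodic orbits is at most $C\beta^{2-\gamma}$.

Since (1) contracts area, each of these orbits is a sink or a saddle. Near a saddle, let $z_u,z_s$ be linear Floquet coordinates for the displacement of $(X,P)$ from the orbit. Let $\varrho$ be the distance of the centroid from the orbit, and put $J=\langle z_u^2-cz_s^2\rangle$. The linearized drift of this form is positive definite, and for small $c$ its diffusion term is positive. The nonlinear terms are at most $C\beta\varrho^3+Z\beta(1+\varrho^2)$.

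Thus, in a thin tube $\beta\varrho\le c$, the drift of $J$ is at least $c(1+\varrho^2)$, while $d\langle J\rangle\le C(1+\varrho^2)d\tau$. For large $C'$, the drift of ${\rm arsinh}(J/C')$ is then bounded below by a positive constant. Multiply this function by a smooth cutoff that is supported in the tube and equals one near the orbit. The extra terms are at most $Z\ln(1/\beta)$, and they occur only away from the periodic orbits. Averaging in time shows that the fraction of time spent near the saddle is also at most $C\beta^{2-\gamma}$.

Choose a smooth metric $|\cdot|_*$, depending on $(\beta x,\beta p)$ and periodically on time, that is constant outside a compact set. Near each sink, choose it so that the classical linearization increases $|\zeta|_*^2$ at a rate at most $2\lambda_{\rm cl}/\Gamma+\gamma$. Put $\Phi=|\zeta|_*^2+\Lambda(m^2+q)$. The two Floquet exponents sum to $-2\Gamma$, so $\lambda_{\rm cl}/\Gamma\ge-1$. Equations (11), (13) and (14) then give
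$$d\Phi\le(2\lambda_{\rm cl}/\Gamma+2\gamma+Z\,\mathbb 1_{\rm out}+\mathcal N)\Phi\,d\tau+dM,$$
where $\mathbb 1_{\rm out}$ indicates the times spent away from the sinks. By Hölder's inequality, $[\![Z\,\mathbb 1_{\rm out}]\!]\to0$ as $\beta\to0$. The supermartingale argument used for (15) completes the proof, since $\gamma$ is arbitrary. ∎

The overall phase can now be restored. The full perturbation is $i\theta\psi+\varphi_\perp$, with
$$d\theta={\rm Im}[\bar\zeta(x+ip)]\,d\tau-2\,{\rm Im}[\langle\varphi_\perp,A\psi\rangle d\xi].$$
When $\lambda<0$, both coefficients decay exponentially, so $\theta$ converges. Adding $i\theta_0\psi$ to the perturbation shifts the limit by $\theta_0$. The largest exponent for the distance between state *vectors* is therefore exactly zero in both regimes, and its finite-time estimates fall as $1/t$. This may be why [2] obtained an upper bound and not a negative value. Since $|\zeta|\le Z\|\varphi_\perp\|$, our negative bounds also apply to the centroid distance used in [3].

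The thresholds in the two theorems are not explicit, so we have not certified the individual points computed in [2]. The hypothesis of Theorem 2 holds for every $\Gamma>0$ when $g$ is small, by persistence of the three hyperbolic equilibria. At $\Gamma=g=0.3$ and $\Omega=1$ it is consistent with the simulations in [1,3], but we have not proved it. Theorem 1 needs no hypothesis on the classical motion. It shows that, for a sufficiently damped Duffing oscillator, nearby quantum trajectories converge exponentially at every point of the transition.

[1] A. Kapulkin and A. K. Pattanayak, Phys. Rev. Lett. **101**, 074101 (2008).

[2] J. Finn, K. Jacobs and B. Sundaram, arXiv:0903.3417.

[3] B. Pokharel *et al.*, arXiv:1604.02743.

[4] J. K. Eastman, J. J. Hope and A. R. R. Carvalho, arXiv:1604.03494.

[5] S. Habib, K. Jacobs and K. Shizume, Phys. Rev. Lett. **96**, 010403 (2006).

[6] I. C. Percival, *Quantum State Diffusion* (Cambridge University Press, 1998).

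[7] R. Schack, T. A. Brun and I. C. Percival, arXiv:quant-ph/9506039; T. A. Brun, I. C. Percival and R. Schack, arXiv:quant-ph/9509015.

[8] J. Halliwell and A. Zoupas, arXiv:quant-ph/9503008.

[9] F. Fagnola and C. M. Mora, arXiv:1207.2939, Sec. 2.

[10] E. Nelson, Ann. Math. **70**, 572 (1959).

[11] J. P. Gauthier, H. Hammouri and S. Othman, IEEE Trans. Autom. Control **37**, 875 (1992).

[12] S. Hafstein and S. Suhr, J. Math. Anal. Appl. **499**, 125003 (2021); see also M. Farber, T. Kappeler, J. Latschev and E. Zehnder, arXiv:math/0304137, Proposition 2.
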